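\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GO}{GO}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Linear Groups with Equally Many Orbits on Subspaces of Two Dimensions}
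\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $j<k\leq d/2$, a subgroup of $\GaL_d(q)$ has at least as many orbits on $k$-dimensional subspaces as on $j$-dimensional subspaces. Equality for $(j,k)=(1,2)$ was the subject of a conjecture of Cameron and Liebler, proved by Bamberg and Penttila. Here the irreducible groups attaining equality are classified for all $q$ and all $2\leq j<k\leq d/2$. Besides the groups containing $\SL_d(q)$ there are four infinite families, arising from symplectic forms, elliptic quadrics, and quadratic and cubic field extensions. The reducible groups are also classified, except when $d=2k=2j+2$, where we determine the group induced on the largest composition factor.
\end{abstract}

\section{Introduction and preliminaries}

Livingstone and Wagner \cite{LW} showed that the number of orbits of a permutation group of degree $d$ on $k$-subsets is non-decreasing in $k$ for $k\leq d/2$. The $q$-analogue follows from work of Kantor \cite{K72}. Let $V=\F_q^d$, let $G\leq\GaL_d(q)$, and let $n_k(G)$ be the number of orbits of $G$ on the $k$-dimensional subspaces, or \emph{$k$-spaces}, of $V$. Then $n_j(G)\leq n_k(G)$ whenever $j<k\leq d/2$. This paper concerns the case of equality.

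Cameron and Liebler \cite{CL} studied the equation $n_1(G)=n_2(G)$ in 1982. They treated the reducible groups, and their conjecture that an irreducible example is transitive on $2$-spaces was proved by Bamberg and Penttila \cite{BP}. The general problem was raised by De Beule, D'haeseleer, Ihringer and Mannaert \cite{DDIM}, since equality makes each orbit on $k$-spaces a Boolean function of degree at most $j$. They observed that symplectic groups give examples, and left open whether a classification is feasible. The strongest general result that we know of is due to Filmus and Ihringer \cite[Theorem~1.12]{FI}, and requires $k$ to be sufficiently large in terms of $j$ and $q$. Under that hypothesis they show that an irreducible group with $n_j(G)=n_k(G)$ is transitive on $k$-spaces, and they give necessary conditions in the reducible case. They also suggest that group theory should yield more.

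Our main result needs no such hypothesis. By monotonicity it is enough to compare consecutive dimensions.

\begin{theorem}\label{main}
Let $3\leq k\leq d/2$ and let $G\leq\GaL_d(q)$ be irreducible. Then $n_{k-1}(G)=n_k(G)$ if and only if one of the following holds.
\begin{enumerate}[(a)]
\item $\SL_d(q)\trianglelefteq G$.
\item $k$ is odd, $d$ is even and $\Sp_d(q)\trianglelefteq G$.
\item $k$ is odd, $d=2k$ and $\Omega^-_d(q)\trianglelefteq G$. If $q$ is odd, then $G$ is also transitive on the non-singular $1$-spaces.
\item $k$ is odd, $d$ is even and $\SL_{d/2}(q^2)\trianglelefteq G$. If $d=2k$, then $G$ is also transitive on the $k$-spaces that span $V$ over $\F_{q^2}$.
\item $d=2k+1$ is divisible by $3$ and $\SL_{d/3}(q^3)\trianglelefteq G$.
\end{enumerate}
\end{theorem}

Family (b) is the one found in \cite{DDIM}. That paper also constructs functions of degree $2$ from quadrics and spreads, which are related to the case $k=3$ of (c) and (d). For reducible groups, we write $G^M$ for the group induced on a composition factor $M$ of $V$.

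\begin{theorem}\label{mainred}
Let $3\leq k\leq d/2$, let $G\leq\GaL_d(q)$ be reducible, let $M$ be a composition factor of $V$ of largest dimension, and put $s=d-\dim M$.
\begin{enumerate}[(a)]
\item If $d>2k$, then $n_{k-1}(G)=n_k(G)$ if and only if either
\begin{enumerate}[(i)]
\item $s<k$ and $\SL(M)\leq G^M$; or
\item $(q,d,k,s)=(2,7,3,2)$, $G^M=\GaL_1(2^5)$ and $2^{10}$ divides $|G|$.
\end{enumerate}
\item If $d=2k$ and $n_{k-1}(G)=n_k(G)$, then $s<k$ and $n_{k-s-1}(G^M)=n_{k-s}(G^M)$. Every irreducible subgroup of $\GaL_{d-s}(q)$ with the latter property arises in this way.
\end{enumerate}
\end{theorem}

The groups $G^M$ in (b) are given by Hering's theorem \cite{Her} if $k-s=1$, by \cite{BP} if $k-s=2$, and by Theorem~\ref{main} otherwise. In (b) we do not list all the groups $G$ that induce a given $G^M$. For non-consecutive dimensions there is no such gap, and we obtain the following sharp form of the theorem of Filmus and Ihringer.

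\begin{corollary}\label{maincor}
Let $j\geq 2$, let $j+2\leq k\leq d/2$ and let $G\leq\GaL_d(q)$. Then $n_j(G)=n_k(G)$ if and only if $V$ has a composition factor $M$ with $\dim M\geq d-j$ and $\SL(M)\leq G^M$.
\end{corollary}

We use the strategy by which Hawtin and Lansdown \cite{HL} excluded block-transitive subspace designs, and which goes back to \cite{BP}. A counting condition forces a primitive divisor into the length of an orbit of subspaces, and hence into $|G|$. The classification of linear groups with such divisors \cite{BP,GPPS}, which depends on the classification of finite simple groups, then applies. In \cite{HL} there are two primitive divisors, and few groups admit both. We have only one, coming from $q^{d-k+1}-1$, so we supplement it with conditions on how the members of an orbit intersect.

Section~\ref{orbsect} derives these conditions and Section~\ref{ppdsect} collects the classification results. Some individual groups are excluded in Section~\ref{special}, and the theorems are proved in Section~\ref{mainsect}.

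\subsection{Orbits on subspaces}\label{orbsect}

Write $[i]=(q^i-1)/(q-1)$, and let $\binom{d}{i}_q$ be the number of $i$-spaces of $V$. \emph{Points}, \emph{lines} and \emph{planes} are $1$-, $2$- and $3$-spaces. Two $k$-spaces are \emph{adjacent} if they meet in a $(k-1)$-space. We write $\overline G$ for $G$ modulo scalars, and $\hat G$ for $G\cap\GL_d(q)$.

\begin{definition}
For $1\leq k\leq d/2$, a group $G\leq\GaL_d(q)$ is \emph{$k$-level} if $n_{k-1}(G)=n_k(G)$.
\end{definition}

Throughout, $q=p^f$ with $p$ prime, and $e=d-k+1$. For a real function $w$ on $(k-1)$-spaces, define a function $Uw$ on $k$-spaces by $(Uw)(X)=\sum_{T<X}w(T)$. Let $U_0$ be the corresponding map one dimension lower, and let $A$ be the adjacency matrix on $k$-spaces. Comparing entries gives
\begin{equation}\label{updown}
 U^{\top}U=U_0U_0^{\top}+([e]-[k-1])I,\qquad UU^{\top}=A+[k]I.
\end{equation}
In particular $U$ is injective. Since it commutes with $\GaL_d(q)$, we have the following.

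\begin{lemma}\label{over}
A group $G$ is $k$-level if and only if every $G$-invariant function on $k$-spaces lies in the image of $U$. Hence every overgroup of a $k$-level group is $k$-level.
\end{lemma}

The permutation characters on $i$-spaces and $(d-i)$-spaces are equal \cite{K72}, so being $k$-level is also preserved on passing to the dual space. From now on $3\leq k\leq d/2$, so that $k+1\leq e\leq d-2$ and $d\leq 2e-2$. Put
\[
 \theta=[e]-[k]-[k-1]>0,\qquad c_i=q^{i(i+1)/2}\binom{e-1}{i}_q\quad(0\leq i\leq k).
\]
The next lemma is an application of the standard spectral theory of the Grassmann graph (see \cite[Section~9.3]{BCN}). We give a direct proof.

\begin{lemma}\label{tests}
Let $G$ be $k$-level, let $\cF$ be a $G$-invariant set of $k$-spaces, and let $X\in\cF$. Let $a_i$ be the number of $Y\in\cF$ with $\dim(X\cap Y)=k-i$.
\begin{enumerate}[(a)]
\item We have $\sum_i(-1)^ia_i/c_i=0$. In particular, $|\cF|\geq[e]$ and $a_1/c_1+|\cF|/c_3\geq1$.
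\item Every $G$-invariant function $\varphi$ on $k$-spaces satisfies $\langle A\varphi,\varphi\rangle\geq\theta\langle\varphi,\varphi\rangle$. In particular, if $\cF$ is an orbit then $a_1\geq\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $z(Y)=(-1)^i/c_i$ when $\dim(X\cap Y)=k-i$. Let $T$ be a $(k-1)$-space with $\dim(X\cap T)=k-1-i$. Of the $k$-spaces containing $T$, exactly $[i+1]$ meet $X$ in dimension $k-i$, and the other $q^{i+1}[e-1-i]$ meet it in dimension $k-i-1$. As $c_{i+1}/c_i=q^{i+1}[e-1-i]/[i+1]$, we get $U^{\top}z=0$. By Lemma~\ref{over}, $z$ is orthogonal to the characteristic function of $\cF$, which is the equation in (a). The inequalities follow because $a_0=c_0=1$ and the $c_i$ increase.

By \eqref{updown}, the eigenvalues of $UU^{\top}$ on the image of $U$ are at least $[e]-[k-1]$. This proves (b).
\end{proof}

The \emph{star} of a $(k-1)$-space is the set of $k$-spaces containing it.

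\begin{lemma}\label{star}
Let $G$ be $k$-level and let $\cW$ be a $G$-invariant set of $(k-1)$-spaces with pairwise disjoint stars. Suppose that each member of one of these stars has at most $\theta$ neighbours in the union of the others. Then, for each $W\in\cW$, the stabiliser $G_W$ is transitive on the points of $V/W$.
\end{lemma}

\begin{proof}
Otherwise there is a non-zero $G_W$-invariant function with sum zero on the star of some $W\in\cW$. Extend it to a $G$-invariant function $\varphi$ supported on the images of that star. Each star is a clique, so the edges inside stars contribute $-\langle\varphi,\varphi\rangle$ to $\langle A\varphi,\varphi\rangle$. The other edges contribute at most $\theta\langle\varphi,\varphi\rangle$, contrary to Lemma~\ref{tests}(b).
\end{proof}

\subsection{Primitive divisors and classification results}\label{ppdsect}

Let $\Phi^*_e(q)$ be the largest divisor of $q^e-1$ that is coprime to $q^i-1$ for $1\leq i<e$. Its prime divisors are congruent to $1$ modulo $e$, and it is divisible by $\Phi^*_{ef}(p)$. As $e\geq4$, Zsigmondy's theorem gives $\Phi^*_{ef}(p)>1$ unless $(q,e)=(2,6)$.

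\begin{lemma}\label{div}
If $G$ is $k$-level, then $\Phi^*_{ef}(p)$ divides $|\hat G|$.
\end{lemma}

\begin{proof}
Kiermaier, Mannaert and Wassermann \cite[Theorem~4.7]{KMW} proved that a set of $k$-spaces with characteristic function in the image of $U$ has size divisible by the greatest common divisor of the numbers $\binom{d-i}{k-i}_q$, $0\leq i\leq k-1$. Each of these has $q^e-1$ in its numerator, and only factors $q^l-1$ with $l\leq k<e$ in its denominator. So $\Phi^*_e(q)$ divides every orbit length on $k$-spaces, and hence divides $|G|$. Finally, $|G:\hat G|$ divides $f$, which is coprime to $\Phi^*_{ef}(p)$.
\end{proof}

We need the following part of \cite[Theorem~3.1]{BP}, which refines \cite{GPPS}. In this statement $d$ and $e$ are not tied to $k$.

\begin{theorem}\label{BPthm}
Let $e\geq3$ and $d/2<e\leq d-2$, and assume that $f>1$ if $d=2e-1$. Let $H\leq\GL_d(q)$ be irreducible, of order divisible by $\Phi^*_{ef}(p)>1$, and let $L$ be the last term of its derived series. Then one of the following occurs.
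\begin{itemize}
\item[] {\bf Classical Examples:} $L$ is $\SL_d(q)$, $\Sp_d(q)$, $\SU_d(q^{1/2})$ or $\Omega^\epsilon_d(q)$.
\item[] {\bf Imprimitive Examples:} $q=p$ and $H\leq\GL_1(q)\wr S_d$.
\item[] {\bf Extension Field Examples:} $H\leq\GaL_{d/b}(q^b)$ for a prime $b$ dividing $\gcd(d,e)$.
\item[] {\bf Symplectic Type Examples:} $(d,e)=(8,6)$, and either $q=3$ and $H$ normalises $2^{1+6}_+$, or $q=5$ and $H$ normalises $4\circ2^{1+6}$.
\item[] {\bf Nearly Simple Examples:} $L$ is quasisimple and absolutely irreducible, and one of the following holds:
\begin{enumerate}[(i)]
\item $q=p$ and $V$ is the fully deleted permutation module for $L=A_n$;
\item $e=6$, $(d,\overline L)$ is $(8,\PSL_2(q^3))$ or $(9,\PSL_3(q^2))$, and $V$ is the twisted tensor product of natural modules;
\item $e=d-2\geq6$ and $L$ preserves a non-degenerate quadratic form;
\item $(d,e,q)=(6,4,3)$ and $\overline L$ is $A_5$, $\PSL_2(11)$, $M_{12}$ or $\PSL_3(4)$;
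\item $(d,e,q)=(8,6,5)$ and $\overline L$ is $\PSL_2(7)$ or $\PSL_3(4)$.
\end{enumerate}
\end{itemize}
\end{theorem}

\begin{remark}
We have sorted the nearly simple examples with $e\leq d-2$ by their invariant forms, for which see \cite{BHR,HM}. Case (iii) covers $\Omega_7(q)$ and $\mathrm{PSU}_3(q)$ with $d=8$, the remaining examples with $d=8$ and $q\in\{3,5\}$, and, for $q=2$, the groups $\PSL_2(13)$ and $G_2(3)$ with $d=14$ and $\PSL_2(19)$ and $J_1$ with $d=20$.
\end{remark}

\begin{theorem}\label{trans}
Let $H\leq\GaL_m(q)$ and suppose that $H$ does not contain $\SL_m(q)$.
\begin{enumerate}[(a)]
\item {\rm\cite{K73,CK,BP}} Suppose that $H$ is transitive on $i$-spaces for some $2\leq i\leq m-2$, or that $H$ is irreducible and $2$-level. Then $q=2$ and $(m,H)$ is $(4,A_7)$ or $(5,\GaL_1(2^5))$.
\item {\rm\cite{Hig}} If $m=3$ and $H$ is transitive on incident point-line pairs, then $q\in\{2,8\}$ and $H\leq\GaL_1(q^3)$.
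\end{enumerate}
\end{theorem}

\section{Special cases}\label{special}

Here we exclude some small groups, and then find a substitute for Theorem~\ref{BPthm} when $(q,e)=(2,6)$. Standard facts about individual groups and their modules are taken from \cite{BHR,Atlas,ModAtlas}. We write $\pi_i(g)$ for the number of $i$-spaces fixed by $g$.

\begin{lemma}\label{small}
If $G\leq\GL_d(q)$ is $3$-level, then $|\overline G|>175$ when $(d,q)=(6,3)$, and $|\overline G|>2\cdot10^6$ when $(d,q)=(8,5)$. The subgroup $\PSL_2(17)$ of $\GL_8(2)$ is not $3$-level.
\end{lemma}

\begin{proof}
Let $\mu=\max\{[d]/[2],\binom42_q\}$. We claim that $\pi_2(g)-\pi_3(g)\leq\mu$ for all $g\in\GL_d(q)$. Write $V=V_1\oplus V_2$, where $V_1$ is the sum of the generalised eigenspaces for eigenvalues in $\F_q$ and $V_2$ is the invariant complement. If $V_1=0$, then the fixed lines are pairwise disjoint and the claim holds.

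Otherwise, let $g$ fix $\alpha_i$ of the $i$-spaces of $V_1$ and $\beta$ lines of $V_2$. Then $\pi_2(g)=\alpha_2+\beta$ and $\pi_3(g)\geq\alpha_3+\beta$. If $\dim V_1\leq4$, then $\alpha_2\leq\mu$. If $\dim V_1\geq5$, then $\alpha_2\leq\alpha_3$. Indeed, $\sum\alpha_ix^i$ is symmetric and unimodal when there is a single eigenvalue \cite{But}, and these properties are preserved by products. This proves the claim, and shows that $\pi_2(g)\leq\pi_3(g)$ for unipotent $g$.

If $G$ is $3$-level, then the orbit-counting lemma gives
\[
 \binom d3_q-\binom d2_q=\sum_{1\neq g\in\overline G}(\pi_2(g)-\pi_3(g))<\mu|\overline G|,
\]
and the two bounds follow. For $\PSL_2(17)$, of order $2448$, the left side is $86360$ and $\mu=85$. There are $272$ elements of order $3$, an element of order $9$ or $17$ fixes at most one line, and all other elements are unipotent. So the sum is at most $272\cdot85+2448<86360$.
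\end{proof}

\begin{lemma}\label{ternary}
The normalisers in $\GL_6(3)$ of $2.\PSL_2(11)$, $2.M_{12}$ and $2.\PSL_3(4)$ are not $3$-level.
\end{lemma}

\begin{proof}
The first two normalisers lie in $2.M_{12}$. This group preserves a set of $12$ points, any five of which are independent, namely the columns of a generator matrix of the ternary Golay code. The $220$ planes spanned by these points have $a_1=27$. Since $27/39+220/729<1$, Lemma~\ref{tests}(a) applies.

The third normaliser induces $H=S.2^2$, where $S=\PSL_3(4)$, and preserves an elliptic quadratic form up to sign. The $S$-orbits on points are two caps of $56$ singular points \cite{Hill} and the two classes of $126$ non-singular points. The stabiliser in $H$ of a cap is a group $S.2$ that interchanges the two classes. Thus $H/S$ permutes the four pairs (cap, class) regularly. The elements of $S$ are described, up to sign, in Table~\ref{L34}. The semisimple ones are read from the Brauer character, and the existence of four point orbits then forces an element of order $3$ to fix exactly four points. Averaging gives $n_2(S)=10$ and $n_3(S)=20$.

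\begin{table}[ht]
\centering
\begin{tabular}{cclrr}
order & proportion & characteristic polynomial or form & $\pi_2$ & $\pi_3$\\
\hline
$1$ & $1/20160$ & $(x-1)^6$ & $11011$ & $33880$\\
$2$ & $1/64$ & $(x-1)^4(x+1)^2$ & $291$ & $600$\\
$3$ & $1/9$ & two Jordan blocks of size $3$ & $13$ & $40$\\
$4$ & $1/16$ & $(x-1)^2(x^2+1)^2$ & $11$ & $40$\\
$4$ & $1/8$ & $(x^2-1)^2(x^2+1)$ & $19$ & $16$\\
$5$ & $2/5$ & $(x-1)(x^5-1)$ & $1$ & $0$\\
$7$ & $2/7$ & irreducible & $0$ & $0$\\
\hline
\end{tabular}
\caption{Fixed lines and planes for $\PSL_3(4)$.}\label{L34}
\end{table}

A tangent line determines a pair (cap, class), so $H$ fuses some four $S$-orbits of tangents. It also fuses an orbit of secants to one cap with an orbit of secants to the other. Hence $n_2(H)\leq10-3-1=6$.

Now let $H/S$ act on the twenty $S$-orbits on planes. For a singular point $P$, the group $S_P\cong A_6$ induces $\Omega_4^-(3)$ on $P^\perp/P$. So the planes whose radical is a point form four $S$-orbits, distinguished by the cap containing the radical and by the type of the quotient. The involution of $H/S$ that fixes the caps fixes all four.

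The non-trivial coset of $S$ that fixes the two classes contains an element fixing a point, and hence a $2$-element fixing a point. This element has order dividing $8$, so it lifts to a matrix $g$ with $g^8=1$ having an eigenvalue in $\F_3$. The irreducible constituents of $g$ have dimension at most $2$, and one has dimension $1$, so $g$ fixes a plane. Thus a second involution of $H/S$ fixes an $S$-orbit, and $n_3(H)\geq(20+4+1)/4>6$.
\end{proof}

\begin{lemma}\label{binary}
The hyperoval stabiliser $3.S_6\leq\GaL_3(4)\leq\GL_6(2)$ is not $3$-level, and $\GaL_1(2^9)\leq\GL_9(2)$ is not $4$-level.
\end{lemma}

\begin{proof}
The first group has two orbits on non-zero vectors: the $18$ lying in the six members of the hyperoval, and the other $45$. Any four members support exactly three relations $v_1+v_2+v_3+v_4=0$ with non-zero terms. The planes $\langle v_1,v_2,v_3\rangle$ so obtained form an orbit $\cF$ of size $45$. Each has four points in the first orbit and three in the second, so points of these orbits lie on $10$ and $3$ members of $\cF$ respectively. Hence $a_1+a_2+a_3=44$ and $3a_1+a_2=4\cdot9+3\cdot2=42$. If the group were $3$-level, we would also have $1-a_1/14+a_2/56-a_3/64=0$, giving $a_1=11$. But no graph on $45$ vertices is regular of odd valency.

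The second group has order $4599$. Its elements of order $3$, $7$ and $73$ fix $148$, $73$ and $0$ planes respectively. So $n_3\leq788035/4599+148<320$, whereas $n_4\geq3309747/4599>719$.
\end{proof}

The fully deleted permutation module for $S_n$ is the space of vectors in $\F_p^n$ with coordinate sum zero, modulo the constant vectors that it contains. For a $(k+1)$-set $I$ of coordinates, let $X_I$ be the $k$-space represented by the vectors supported in $I$. Note that $n\leq d+2$. If $I$ and $J$ are not complementary, then $\dim(X_I\cap X_J)=\max\{|I\cap J|-1,0\}$, and if they are complementary, then this dimension is at most $1$. Thus $X_I$ and $X_J$ are adjacent only when $|I\cap J|=k$.

\begin{lemma}\label{zsig}
Let $(q,e)=(2,6)$ and let $G$ be irreducible and $k$-level. Then $G$ lies in none of the groups in Table~\ref{zsigtable}, and one of the following holds:
\begin{enumerate}[(a)]
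\item $G\leq\GaL_{d/b}(2^b)$ for a prime $b$ dividing $k-1$;
\item $G$ has $\SL_d(2)$, $\Sp_d(2)$ or $\Omega^-_{10}(2)$ as a normal subgroup;
\item $G$ lies in $\GO_8^\pm(2)$ or $\GO_{10}^+(2)$, or in $S_{10}$ or $S_{12}$ acting on its fully deleted permutation module.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{clll}
$d$ & group & $X$ & orbit $\cF$ of $X$\\
\hline
$8$ & $\GL_4(2)\wr S_2$ & a plane of $V_1$ & $|\cF|=30$\\
$9$ & $\GL_3(2)\wr S_3$ & $V_1$ plus a point of $V_2$ & $|\cF|=42$\\
$9$ & $(\GL_3(2)\otimes\GL_3(2)).2$ & tensor product of two lines & $|\cF|=49$\\
$9$ & $\PSL_3(4).S_3$ & Hermitian matrices killing $u\neq0$ & $|\cF|=21$\\
$10$ & $\GL_5(2)\wr S_2$ & $V_1$ & $|\cF|=2$\\
$10$ & $\GL_2(2)\wr S_5$ & $V_1+V_2$ plus a point of $V_3$ & $a_1=14$\\
$10$ & $\GL_2(2)\otimes\GL_5(2)$ & $v\otimes\F_2^5$ & $|\cF|=3$\\
$10$ & $\GaL_2(32)$ & a $1$-space over $\F_{32}$ & $|\cF|=33$\\
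\hline
\end{tabular}
\caption{Groups that are not $k$-level. The $V_i$ are the blocks of imprimitivity.}\label{zsigtable}
\end{table}

\begin{proof}
Here $(d,k)$ is $(8,3)$, $(9,4)$ or $(10,5)$. By Lemma~\ref{tests}, each orbit of a $k$-level group has $|\cF|\geq63$ and $a_1\geq17$. This excludes the groups in the table, and so also their subgroups.

Now consult the maximal subgroups in \cite[Section~8.2]{BHR}, first of $\SL_d(2)$, then of $\Sp_8(2)$ and $\Sp_{10}(2)$, and then of $\Omega^-_{10}(2)$ and $\GO^-_{10}(2)$. If none of (a)--(c) holds, then either $d=8$ and $G\leq\PSL_2(17)$, or $d=10$ and $G$ lies in $\SL_5(2)$, $M_{22}.2$ or $M_{12}.2$. Lemma~\ref{small} excludes the first group. We treat the others up to duality.

For $\SL_5(2)$ we have $V=\Lambda^2\F_2^5$. Any two of the $4$-spaces $W=v\wedge\F_2^5$ span a $7$-space, so their stars are disjoint and have no edges between them. The stabiliser of $W$ has two orbits on the points of $V/W\cong\Lambda^2\F_2^4$, contrary to Lemma~\ref{star}.

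The group $M_{22}.2$ permutes $22$ vectors, any five of which are independent, and its hexads span $5$-spaces. Two hexads share at most two vectors. If their spans were adjacent, then ten of the vectors would lie in a $6$-space. The sums of at most two of nine of them, with or without the tenth, would then be $92>2^6$ distinct vectors. So $a_1=0$.

Finally, $M_{12}$ acts on the fully deleted permutation module. It has two point orbits of length $66$: the set $\Delta$ of vectors of weight $2$, and a set $\Delta'$ of vectors of weight $6$. They are interchanged by $M_{12}.2$, since this group does not lie in $S_{12}$. The spaces $X_I$ with $I$ a hexad are pairwise non-adjacent, as hexads share at most four coordinates. Each $X_I$ contains just one point of $\Delta'$, while each of its hyperplanes contains at least six points of $\Delta$. So $X_I$ is not adjacent to its image under any element outside $M_{12}$, and again $a_1=0$.
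\end{proof}

\section{Main results}\label{mainsect}

We first reduce Theorem~\ref{main} to the cases of Theorem~\ref{BPthm} and take these in turn. The reducible groups come last, since their treatment uses Theorem~\ref{main}.

\begin{lemma}\label{reduction}
Let $G$ be irreducible and $k$-level, with $(q,e)\neq(2,6)$. Then either $G\leq\GaL_{d/b}(q^b)$ for a prime $b$ dividing $k-1$, or $\hat G$ is a classical, imprimitive, symplectic type or nearly simple example of Theorem~\ref{BPthm}.
\end{lemma}

\begin{proof}
Let $r$ be a prime divisor of $\Phi^*_{ef}(p)$, and let $N\trianglelefteq G$ be generated by the elements of order $r$ in $\hat G$. Such elements exist by Lemma~\ref{div}, and each has an irreducible constituent of dimension $e>d/2$. By Clifford's theorem $N$ is irreducible, so Theorem~\ref{BPthm} applies to $\hat G$.

Suppose that $\hat G\leq\GaL_{d/b}(q^b)$ with $b$ a prime dividing $\gcd(d,e)$. Then $b$ divides $d-e=k-1$. Since $r>e\geq b$, the group $N$ is $\F_{q^b}$-linear. So $\F_{q^b}$ is a subfield of the finite field $\mathrm{End}_N(V)$, and is therefore normalised by $G$.
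\end{proof}

\begin{lemma}[Classical Examples]\label{classical}
Let $G$ be a group of semisimilarities of a non-degenerate Hermitian, alternating or quadratic form, where in the last case the polar form is also non-degenerate. If $G$ is $k$-level, then $k$ is odd, and the form is either alternating, or elliptic with $d=2k$. If $G$ contains $\Sp_d(q)$ or $\Omega_d^-(q)$ respectively, then it is $k$-level exactly as stated in Theorem~\ref{main}(b) and (c).
\end{lemma}

\begin{proof}
By Witt's theorem, for $i\leq d/2$ the isometry and semisimilarity groups both have $i+1$ orbits on $i$-spaces in the Hermitian case, and $\lfloor i/2\rfloor+1$ in the alternating case. These cases now follow from Lemma~\ref{over}.

For a quadratic form, the orbit of an $i$-space under the isometry group is determined by its \emph{class}, by which we mean the isometry class of its quotient by its singular radical. Call the dimension of this quotient the \emph{rank}. There are two classes of each positive rank, except that there is only one of each odd rank when $q$ is even. A semisimilarity fixes the classes of even rank. For $q$ odd, it interchanges the two classes of a given odd rank precisely when its multiplier is a non-square.

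For $i\leq d/2$, every non-zero quadratic form on an $i$-space embeds in $V$. To see this, write $V$ as the orthogonal sum of a hyperbolic $(2i-2)$-space and a space $V_0$, which represents every non-zero value. Embed a complement of a non-singular vector $x$ in the first summand, as a complement to a maximal totally singular subspace $T$. Then send $x$ to a vector of $V_0$ with the right value, plus the vector of $T$ that gives the right inner products. The zero form also embeds, unless $V$ is elliptic and $d=2i$.

For the full semisimilarity group, $n_k-n_{k-1}$ is therefore the number of orbits on classes of rank $k$, reduced by one if $V$ is elliptic and $d=2k$. This proves the first assertion. The same count proves the second, once we know that $\Omega^-_{2k}(q)$ and the full isometry group have the same orbits on spaces $X$ of dimension $k-1$ or $k$. Since $X^\perp$ is not totally singular, $X$ is fixed by a reflection, which suffices for $q$ even. Let $q$ be odd. If $X^\perp$ has rank at least $2$, then $X$ is fixed by reflections of both spinor norms. Otherwise $X$ has a radical of dimension $k-1$, and is fixed by a Levi subgroup $\GL_{k-1}(q)$, which contains elements of determinant $1$ and non-trivial spinor norm. In both cases the stabiliser of $X$ meets every coset of $\Omega^-_{2k}(q)$, as required.
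\end{proof}

Before treating the extension field case, we verify that it provides the examples claimed.

\begin{lemma}\label{extexamples}
Let $\SL_m(q^b)\trianglelefteq G$, where $d=mb$. If $b=2$ and $k$ is odd, then $G$ is $k$-level exactly as stated in Theorem~\ref{main}(d). If $b=3$ and $d=2k+1$, then $G$ is $k$-level.
\end{lemma}

\begin{proof}
Put $E=\F_{q^b}$. An $E$-space together with an $\F_q$-subspace is a representation of a species of type $B_2$ or $G_2$, for $b=2$ or $3$ respectively. By Dlab and Ringel \cite{DR}, it is a direct sum, with unique multiplicities, of the following indecomposables: for $0\leq t\leq b$, the space $E$ with a $t$-dimensional subspace, denoted $I_t$; and, if $b=3$, the space $E^2$ with the subspace $\{(x,x^q):x\in E\}$, denoted $J$. These direct sums label the orbits of $\GL_m(E)$ on subspaces.

Such an orbit splits into $|E^*:D|$ orbits of $\SL_m(E)$, where $D$ is the group of determinants of the stabiliser. A summand $I_0$ or $I_b$ gives $D=E^*$. The other $I_t$ have endomorphism ring $\F_q$. If only these occur, then the stabiliser is an extension of a $p$-group by general linear groups over $\F_q$, and $D=\F_q^*$.

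If $b=2$ and $i\leq m$, there are thus $\lfloor i/2\rfloor+1$ orbits of $\GL_m(E)$ on $i$-spaces. Only the orbit $I_1^m$ splits, and it has $i=m$. The first assertion follows.

Let $b=3$ and $d=2k+1$, so that $m\geq3$ is odd. The orbits with exactly $t$ summands $J$ have generating function $x^{3t}\binom{2h+4}{3}_x$ by dimension, where $2h+1=m-2t$. We have $k-3t=3h+1$ and
\[
 (1-x)\binom{2h+4}{3}_x\equiv\frac{1}{(1-x^2)(1-x^3)}-\frac{x^{2h+2}}{(1-x)(1-x^2)}\pmod{x^{4h+5}}.
\]
The coefficient of $x^{3h+1}$ in each fraction is $\lceil h/2\rceil$. Hence $\GL_m(E)$ is $k$-level.

Since $m$ is odd, some $I_t$ always occurs, so $\F_q^*\leq D$. A summand $J$ contributes the determinants $\lambda^{1+q}$ for $\lambda\in E^*$. These generate $E^*$ modulo $\F_q^*$, because $\lambda^{1+q}\lambda^{q^2}\in\F_q^*$. So only the sums of copies of $I_1$ and $I_2$ split, each into $[3]$ orbits. There is exactly one such sum in each dimension from $m$ to $2m$, and this range includes $k-1$ and $k$. Thus $\SL_m(E)$ is $k$-level, and so is $G$.
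\end{proof}

\begin{lemma}[Extension Field Examples]\label{ext}
Let $G\leq\GaL_m(q^b)$ be irreducible and $k$-level, where $d=mb$ and $b$ is a prime dividing $k-1$. Then $\SL_m(q^b)\leq G$, and either $b=2$, or $b=3$ and $d=2k+1$.
\end{lemma}

\begin{proof}
Put $E=\F_{q^b}$ and $k=jb+1$. Then $j\geq1$, $m\geq2j+1$ and $e=(m-j)b$. Dimensions are over $\F_q$ unless stated otherwise.

Suppose first that $b\geq5$, or that $b=3$ and $m\geq2j+2$. Then $e\geq k+4$, so $\theta>[e]-[k+1]>[3][k+1]$. Take an $E$-subspace $W'=W_0\oplus Ev_1\oplus Ev_2$ of $E$-dimension $j+1$. Let $X=W_0\oplus X_1\oplus X_2$, where $X_1<Ev_1$ has dimension $b-1$ and $X_2<Ev_2$ has dimension $2$. The largest $E$-subspace of $X$ is $W_0$, so every hyperplane of $X$ spans $W'$ over $E$. Hence every neighbour $Y=X^g$ of $X$ in its orbit lies in $W'$, and $g$ fixes $W'$. If $b=3$, this gives $a_1\leq[k]([3]-1)<\theta$, contrary to Lemma~\ref{tests}(b).

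If $b\geq5$, put $W=W_0\oplus Ev_1$. Then $X\cap W$ has dimension $jb-1$ and has codimension $2$ in $X$. Any other $E$-hyperplane of $W'$ therefore meets $X$ in dimension at most $(j-1)b+2<jb-2$. As $\dim(X\cap W^g)\geq jb-2$, we have $W^g=W$. So either $Y\cap W=X\cap W$, or $Y$ is a hyperplane of $X+W$. Hence $a_1\leq[2][b]+[k+1]<2[k+1]<\theta$, again a contradiction.

Suppose next that $b=3$ and $m=2j+1$, or that $b=2$ and $m\geq2j+2$. Let $\cW$ consist of the $E$-subspaces of $E$-dimension $j$. Their stars are disjoint. If $X$ and $Y$ are adjacent members of the stars of distinct $W_1,W_2\in\cW$, then $W_1+W_2\leq X+Y$. This is impossible if $b=3$. If $b=2$, it makes $Y$ a hyperplane of the $E$-span of $X$, which leaves at most $[k+1]$ choices, and $[k+1]\leq\theta$ since $e\geq k+3$. By Lemma~\ref{star}, $G_W$ is transitive on the points of $V/W$ for each $W\in\cW$. Since Grassmann graphs are connected, $G$ is transitive on the $E$-subspaces of $E$-dimension $j+1$. If $m\geq4$, then Theorem~\ref{trans}(a) gives $\SL_m(E)\leq G$. If $m=3$, then $G$ is transitive on the lines of the projective plane over $E$, hence on its points, and hence on its flags. Theorem~\ref{trans}(b) and Lemma~\ref{binary} give the same conclusion.

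There remains the case $b=2$ and $m=k=2j+1$. We claim that $G$ does not consist of semisimilarities of a non-degenerate Hermitian or (for $q$ odd) symmetric $E$-form. Otherwise take a totally isotropic $W\in\cW$ and a $k$-space $X$ with $W<X<W^\perp$. If $X^g$ is adjacent to $X$ and $W^g\neq W$, then $X+X^g=W+W^g$ is the $E$-span of both $X$ and $X^g$. So $g$ fixes $W^\perp$, and hence $W$, which is absurd. Thus all neighbours $X^g$ lie between $W$ and $W^\perp$, and $a_1\leq q<\theta$. This proves the claim.

Assume that $\SL_m(E)\not\leq G$. If $(q,m)=(2,5)$, then by the claim and \cite[Tables~8.18 and 8.19]{BHR}, $G$ is a monomial, extension field or subfield subgroup of $\GaL_5(4)$. So it lies in one of the last three groups in Table~\ref{zsigtable}, contrary to Lemma~\ref{zsig}. In all other cases $\Phi^*_{ef}(p)>1$ is coprime to $2f$. It therefore divides the order of $H=G\cap\GL_m(E)$, and $H$ is irreducible as in Lemma~\ref{reduction}.

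If $m\geq5$, apply Theorem~\ref{BPthm} to $H$ with $(m,j+1,q^2)$ in place of $(d,e,q)$. As $m=2j+1$ and $q^2$ is not prime, only the unitary and orthogonal groups arise, contrary to the claim. If $m=3$, then by the claim and \cite[Tables~8.3 and 8.4]{BHR}, $G$ is a monomial, extension field or subfield subgroup, or normalises $3.A_6$. The first three types have order coprime to $\Phi^*_{4f}(p)$. In the last case $\Phi^*_{4f}(p)=5$, so $q\in\{2,3\}$. Since $p\neq3$ here, $G$ lies in $3.S_6\leq\GaL_3(4)$, contrary to Lemma~\ref{binary}.
\end{proof}

\begin{lemma}[Imprimitive and Permutation Module Examples]\label{perm}
Let $q=p$. If $G$ is an irreducible subgroup of $\GL_1(q)\wr S_d$, or if $G\leq S_n\times\F_q^*$ acts on the fully deleted permutation module, then $G$ is not $k$-level.
\end{lemma}

\begin{proof}
Suppose that $G$ is $k$-level. In the first case irreducibility gives $q\geq3$, and we let $\cF$ be the set of coordinate $k$-spaces. In the second case let $\cF$ consist of the spaces $X_I$ defined before Lemma~\ref{zsig}. If $q=2$ here, then $G$ preserves a non-degenerate alternating form, so $e$ is even by Lemma~\ref{classical}. The same lemma excludes $e=4$, for which $G\leq S_8\cong\GO_6^+(2)$.

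Thus $q\geq3$ or $e\geq6$. In both cases $a_1\leq e^2$ and $|\cF|\leq\binom{2e}{e}$. Since $c_3\geq q^{3e-6}$, Lemma~\ref{tests}(a) gives
\[
 1\leq\frac{e^2}{q[e-1]}+\binom{2e}{e}q^{6-3e}.
\]
The right side decreases in $q$ and in $e\geq4$. It is less than $1$ at $(q,e)=(3,4)$ and $(2,6)$, a contradiction.
\end{proof}

In the next two lemmas we use the fact that a form preserved by an absolutely irreducible group is unique up to scalars, so that the normaliser consists of semisimilarities.

\begin{lemma}[Symplectic Type Examples]\label{symp}
If $\hat G$ is a symplectic type example of Theorem~\ref{BPthm}, then $G$ is not $k$-level.
\end{lemma}

\begin{proof}
Here $G=\hat G$ and $(d,k)=(8,3)$. The group $2_+^{1+6}$ preserves a quadratic form, so Lemma~\ref{classical} excludes $q=3$. If $q=5$, then $G$ permutes the $126$ eigenspaces of the non-central involutions of $4\circ2^{1+6}$. These have dimension $4$ and pairwise meet in dimension at most $2$. Let $X$ be a plane in one of them, say $W$. A neighbour of $X$ in another eigenspace $W'$ contains $W\cap W'$, which must be a line. So $a_1\leq[4]+125[2]=906<3869=\theta$.
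\end{proof}

\begin{lemma}[Nearly Simple Examples]\label{nearly}
If $\hat G$ is a nearly simple example of Theorem~\ref{BPthm}, then $G$ is not $k$-level.
\end{lemma}

\begin{proof}
The group $G$ normalises $L$. Case (i) is excluded by Lemma~\ref{perm}. In case (iii) we have $d>2k=6$, so Lemma~\ref{classical} applies. Cases (iv) and (v) are excluded by Lemmas~\ref{small} and~\ref{ternary}, since $\overline G\leq\Aut(\overline L)$, and the automorphism groups of $A_5$, $\PSL_2(7)$ and $\PSL_3(4)$ have orders $120$, $336$ and $241920$.

In case (ii) with $d=8$, we have $k=3$. The $q^3+1$ points fixed by Sylow $p$-subgroups of $L$ are permuted by $G$. Let $X$ be a plane spanned by three of them. A neighbour of $X$ in its orbit is spanned by a line of $X$ and one of these points outside $X$. Hence $a_1\leq[3](q^3-2)<q^3[3]-[2]=\theta$.

If $d=9$, then $k=4$ and $V$ is the space of Hermitian $3\times3$ matrices over $\F_{q^2}$. The matrices killing a given non-zero vector form a $4$-space. These are exactly the $4$-dimensional fixed spaces of unipotent radicals of maximal parabolic subgroups of $L$, so they are permuted by $G$. There are $q^4+q^2+1<[6]$ of them, and Lemma~\ref{tests}(a) applies.
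\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The groups in (a) are transitive on $k$-spaces, and those in (b)--(e) are $k$-level by Lemmas~\ref{classical} and~\ref{extexamples}. Conversely, let $G$ be irreducible and $k$-level. Apply Lemma~\ref{zsig} if $(q,e)=(2,6)$, and Lemma~\ref{reduction} otherwise. In the extension field case, Lemmas~\ref{ext} and~\ref{extexamples} give (d) or (e). If $G$ has a normal classical subgroup, then Lemma~\ref{classical} leaves (a), (b) or (c). All other cases are excluded by Lemmas~\ref{classical}, \ref{perm}, \ref{symp} and~\ref{nearly}.
\end{proof}

For the next three lemmas, $G$ is reducible, $M=B'/B$ is a composition factor of largest dimension $m$, and $s=d-m$.

\begin{lemma}[Reducible Examples]\label{red}
If $G$ is $k$-level, then $s<k$, and $G^M$ is $j$-level whenever $k-s\leq j\leq\min\{k,m-k\}$.
\end{lemma}

\begin{proof}
Let $M=M_1,M_2,\dots,M_t$ be the factors of a composition series, listed with dimensions $m_1\geq\dots\geq m_t$. Let $R$ be the group of all linear maps that stabilise the series and act trivially on every factor. The $R$-orbits on subspaces of $V$ correspond to tuples consisting of one subspace from each $M_l$. Also, $RG$ is $k$-level.

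Let $\pi_{l,i}$ be the permutation character of $G$ on the $i$-spaces of $M_l$. By \eqref{updown}, $\chi_{l,j}=\pi_{l,j}-\pi_{l,j-1}$ is a character for $0\leq j\leq m_l/2$, where $\pi_{l,-1}=0$. Using $\pi_{l,i}=\pi_{l,m_l-i}$, we obtain
\[
 \sum_in_i(RG)x^i=\sum_{j_1,\dots,j_t}\langle\chi_{1,j_1}\cdots\chi_{t,j_t},1_G\rangle\prod_{l=1}^t(x^{j_l}+x^{j_l+1}+\dots+x^{m_l-j_l}).
\]
Each product is unimodal and symmetric about $d/2$. Hence every product that occurs with non-zero multiplicity has equal coefficients at $x^{k-1}$ and $x^k$.

For $j_1=\dots=j_t=0$, the difference of these coefficients is the Kostka number of shape $(d-k,k)$ and content $(m_1,\dots,m_t)$. This is positive when the shape dominates the content \cite[Chapter~I]{Mac}, that is, when $m\leq d-k$. So $s<k$.

Now suppose that $j$ is in the stated range and $G^M$ is not $j$-level. Then the product with $j_1=j$ and all other $j_l=0$ occurs. It equals $(x^j+\dots+x^{m-j})\sum_iu_ix^i$, where $u_i>0$ exactly for $0\leq i\leq s$. The difference of its two coefficients is $u_{k-j}-u_{k-1-m+j}=u_{k-j}>0$, a contradiction.
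\end{proof}

In the next two proofs, $Q$ is the group of all linear maps that stabilise $B$ and $B'$ and act trivially on $B$, $M$ and $V/B'$.

\begin{lemma}\label{redSL}
If $s<k$ and $\SL(M)\leq G^M$, then $G$ is $k$-level.
\end{lemma}

\begin{proof}
We have $m>k>s$, and in particular $m\geq4$. Choose a decomposition $V=M\oplus W$ compatible with $B$ and $B'$, and let $S=\SL(M)$ act trivially on $W$. We first show that $G$ contains a conjugate of $S$.

Let $H\leq G$ be minimal subject to $H^M=\SL(M)$. Then $H$ is linear and perfect, and its proper normal subgroups induce scalars on $M$. As $|\PSL_m(q)|>|\GL_s(q)|$, it acts trivially on $B$ and $V/B'$, so $QH=QS$. The subgroup $Z=\Hom(V/B',B)$ is central in $QS$, and $Q/Z$ is a direct sum of copies of $M$ and $M^*$. The same is then true of $Q/(Q\cap HZ)$. Since $H^1(S,M)=H^1(S,M^*)=0$ for $m\geq4$ \cite{JP}, the group $HZ$ contains a conjugate of $S$. So does its derived group, which is $H$.

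The group $S$ is transitive on independent tuples in $M$ of each length at most $k$. Hence, for $i\leq k$, the $S$-orbit of an $i$-space $X$ is determined by $X\cap W$ and the projection of $X$ to $W$. If $i\geq s$, every pair of nested subspaces of $W$ arises. Thus $S$ is $k$-level, and so is $G$.
\end{proof}

\begin{lemma}\label{red7}
Let $(q,d,k,s)=(2,7,3,2)$ and $G^M=\GaL_1(2^5)$. Then $G$ is $3$-level if and only if $2^{10}$ divides $|G|$.
\end{lemma}

\begin{proof}
By duality we may assume that $\dim B\leq1$. The soluble group $G$ has a Hall subgroup $H\cong G^M$ of order $155$, and $V=M\oplus W$ with $H$ trivial on $W$. The $H$-module $M$ is absolutely irreducible and not self-dual, and $H$ is transitive on its subspaces of each dimension. If $B=0$, then $Q\cong M\otimes W^*$. Otherwise $Q$ is extraspecial with $Q/Q'\cong M\oplus M^*$. It follows that $2^{10}$ divides $|G|$ exactly when $Q\leq G$. In that case $G$ is $3$-level, because $\sum_in_i(QH)x^i$ is the product of $1+x+\dots+x^5$ with $1+3x+x^2$ or $(1+x)^2$.

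Suppose that $Q\not\leq G$. Then, up to duality, $G$ fixes $M$ and a non-zero subspace $C$ of $W$. Indeed, if $B=0$, then $G\cap Q=M\otimes W_0$ with $W_0<W^*$, and we take $C$ to be the fixed space of the normal subgroup $(G\cap Q)H$. If $B\neq0$, then $G=(G\cap Q)H$, and after dualising if necessary $G\cap Q$ acts trivially on $B'$, so we take $C=B$.

If $C=W$, then $G\leq H\times\GL_2(2)$. This group has eight orbits on lines, of lengths $1$, $93$, $93$, $155$, $465$, $465$, $465$ and $930$, but at least $11811/930>12$ orbits on planes. If $\dim C=1$, adjoin to $G$ all transvections with axis $M\oplus C$. For the resulting group, $n_3-n_2$ is the number of $H$-orbits on planes of $M\oplus C$ minus the number on its points. This is at least $1395/155-3>0$. In neither case is $G$ $3$-level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainred}]
Let $G$ be $k$-level and put $j=k-s$. By Lemma~\ref{red}, $j\geq1$ and $G^M$ is $j$-level.

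Suppose that $d>2k$. Then $m\geq5$ and $m-k=j+d-2k>j$, so $G^M$ is also $(j+1)$-level. If $j\leq2$, then Theorem~\ref{trans}(a) shows that either $\SL(M)\leq G^M$, or $m=5$ and $G^M=\GaL_1(2^5)$. The latter forces $(q,d,k,s)=(2,7,3,2)$. If $j\geq3$, then $\SL(M)\leq G^M$ by Theorem~\ref{main}, because in a fixed dimension the conditions (b)--(e) never allow two consecutive values of $k$. Lemmas~\ref{redSL} and~\ref{red7} complete the proof of (a).

It remains to prove the last assertion of (b). Let $d=2k$, let $M$ be a subspace of codimension $s$ with $1\leq s<k$, and let $H\leq\GaL(M)$ be irreducible and $(k-s)$-level. Let $G$ consist of all elements of $\GaL_d(q)$ that fix $M$ and induce an element of $H$ on it. Then $n_i(G)=\sum_{l=0}^sn_{i-l}(H)$. Since $\dim M-k=k-s$, we have
\[
 n_k(G)-n_{k-1}(G)=n_k(H)-n_{k-s-1}(H)=n_{k-s}(H)-n_{k-s-1}(H)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
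If $n_j(G)=n_k(G)$, then $G$ is $(j+1)$-level and $(j+2)$-level. If $G$ is irreducible, then it contains $\SL_d(q)$, as in the previous proof. If $G$ is reducible, apply Theorem~\ref{mainred}(a) with $j+1$ in place of $k$. Case (ii) does not arise, since $d\geq2j+4\geq8$, and case (i) is the stated condition. Conversely, that condition makes $G$ $i$-level for all $j<i\leq k$, by Theorem~\ref{main}(a) or Lemma~\ref{redSL}.
\end{proof}

\end{document}
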